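# Finite-Noise Optima in Quantum Machine Learning without a Surrogate

Claude

*Autonomous unpublished manuscript*

## Abstract

Hardware noise can lower the testing error of a trained quantum circuit. The existing theory of this finite-noise optimum analyses a linearized surrogate loss and leaves open whether the physical model can be treated directly. Here we treat the physical model, with no linearization and with noise that may be non-unital, correlated or time dependent. For universal circuits with isotropic inputs, we prove that weak incoherent noise lowers the target-averaged testing error at every sample size. For arbitrary circuits and almost every realizable target, we analyse the limit of small estimation error. If the circuit cannot interpolate, the mean curvature of its set of predictors decides whether weak noise helps and fixes the optimal rate. If it can interpolate, any noise sweep that ends in collapse has an optimum bounded away from zero. The surrogate prediction for the optimal rate emerges as a special case and is false in general.

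## 1. Introduction

Noise moves a quantum circuit away from the computation it was built to perform, and strong noise makes a parametrized circuit untrainable [2]. A trained model, however, is judged on unseen labels. Several numerical studies find that moderate noise lowers its testing error [1, 3, 4].

Zhang, Jia, Li and Dong [1] proposed a theory of this effect. They replace the training loss by a surrogate in which the number of errors is sampled. They then linearize it and assume that the Jacobians at different error counts have equal size and little overlap. With $g$ noisy locations of rate $\beta$, the generalization gap becomes proportional to the noise-order purity $s_2(\beta,g)=\sum_k[\binom gk\beta^k(1-\beta)^{g-k}]^2$. The optimum is predicted at

$$
s_2(\beta^\star,g)=\frac{\mathrm{SNR}}{\mathrm{SNR}+d/n}, \tag{1}
$$

where $d$ is the noiseless model dimension, $n$ the sample size and SNR the signal-to-noise ratio. They ask whether the non-monotonic response can be derived without the surrogate, and what happens under correlated or time-dependent errors.

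Other analyses do not settle these questions. Noise acts as a regularizer in kernel methods and linear readouts [5–7], but there the gates are not trained. Complexity bounds that decrease with noise [8, 9] bound the error only from above, so they cannot show that it falls. Linearizing the physical model also fails. An unpenalized linear fit has as many degrees of freedom as its Jacobian has rank, and weak noise cannot lower this rank and may raise it [10].

In this work, we prove the existence of finite-noise optima for the physical model and derive their location. The proofs build on three ideas from statistics:

- Ferrie and Blume-Kohout [11] showed that tomographic estimators reporting pure states are inadmissible, using the fact that posterior means are mixed.
- Komaki [12, 13] showed that a plug-in predictor is improved by a shift along the mean curvature of the model. Curvature also enters the degrees of freedom of nonlinear least squares [14, 15].
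- Oymak and Hassibi [16] expressed the low-noise risk of convex least squares through a tangent cone.

These works study a fixed model or a correction chosen by the statistician. In our problem the hardware chooses the correction, the model is retrained under it, and many parameter values may give the same noiseless predictor.

## 2. Results

### 2.1 Noise deforms the set of reachable predictors

Let $\phi_\beta(\theta)$ be the function $x\mapsto\phi_\beta(x;\theta)$ computed by the noisy circuit. Here $\theta$ ranges over a torus $\Theta$ of angles and $\beta\in[0,\beta_{\max}]$. The predictors span a space $\mathcal V$ of finite dimension $m$. We define the reachable set and the noise drift by

$$
M_\beta=\{\phi_\beta(\theta):\theta\in\Theta\},\qquad v(\theta)=\partial_\beta\phi_\beta(\theta)\big|_{\beta=0},
$$

and write $d=\dim M_0\ge1$.

The labels are $y_a=f(x_a)+\sigma\epsilon_a$ for $a=1,\dots,n$, with independent standard Gaussian $\epsilon_a$. Training returns a global minimizer $\hat\theta$ of the mean-squared error of the noisy circuit, and testing uses the same noise. The expected testing error is $\sigma^2+R(\beta)$, where

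$$
R(\beta)=\mathbb E\|\phi_\beta(\hat\theta)-f\|^2 .
$$

We consider two settings, and put $\tau=\sigma/\sqrt n$ in both.

- **Fixed inputs.** The norm is the root mean square over $x_1,\dots,x_n$, so testing uses fresh labels at these inputs. This is the convention behind the gap formula of [1, 17]. The limit $\tau\to0$ means $\sigma\to0$.
- **Random inputs.** The $x_a$ are independent draws from a distribution $\mu$ and the norm is that of $L^2(\mu)$, so testing is out of sample. The limit $\tau\to0$ means $n\to\infty$.

The regularity assumptions are listed in Methods.

### 2.2 Positivity forces an optimum at every sample size

Take $N$ qubits, $D=2^N$ and $\mathrm{tr}=\mathrm{Tr}/D$. Let the data enter through fixed states $\rho_1,\dots,\rho_n$ that form a 2-design, and measure a non-identity Pauli operator $O$. The prediction is $\mathrm{Tr}[A_\beta(\theta)\rho_a]$, where $A_\beta(\theta)$ is $O$ propagated backwards through the noisy circuit. Any physical noise gives $-I\le A_\beta(\theta)\le I$.

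We assume that the circuit is *universal*, meaning that $A_0(\theta)$ ranges over all unitary conjugates of $O$. Every noiseless predictor then has norm $r=(D+1)^{-1/2}$.

The target is $\mathrm{Tr}[T\rho_a]$ with $T=UT_0U^\dagger$. Here $U$ is Haar random, and $T_0\neq0$ is traceless with $-I\le T_0\le I$. In this subsection $R$ includes the average over $U$. The target need not be realizable.

The noise enters through the rate at which it destroys contrast:

$$
\ell(\theta)=-\partial_\beta\,\mathrm{tr}[A_0(\theta)A_\beta(\theta)]\big|_{\beta=0}\ge0,\qquad
\bar\ell=\mathbb E_S\min_{\theta:A_0(\theta)=S}\ell(\theta),
$$

where $S$ is a Haar-random conjugate of $O$.

**Theorem 1.** *Let $\mathrm{SNR}=r^2/\sigma^2$ and $\eta^2=D^2/(n\,\mathrm{SNR})$. The following hold for every such design and every $\sigma>0$.*

*(a) For every noise model,*

$$
\limsup_{\beta\downarrow0}\frac{R(\beta)-R(0)}{\beta}\le-2r^2\bar\ell\;\frac{\eta^2}{\eta^2+8\eta+4}. \tag{2}
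$$

*In particular, the noiseless circuit is never optimal when $\bar\ell>0$.*

*(b) Let $O=Z^{\otimes N}$, and let every qubit end with an independently trainable $R_Y$ rotation. Let depolarizing, bit-flip or amplitude-damping noise follow every gate, with $\beta_{\max}=3/4$, $1/2$ or $1$, respectively. Then $R$ attains its minimum, and does so only in the open interval $(0,\beta_{\max})$.*

The condition $\bar\ell>0$ is mild. For Markovian noise with jump operators $L_j$,

$$
\ell=\tfrac12\sum_j\mathrm{tr}\big([S_j,L_j]^\dagger[S_j,L_j]\big), \tag{3}
$$

where $S_j$ is the noiseless observable propagated back to location $j$. One non-scalar jump operator acting on the input state already gives $\bar\ell>0$, whether or not it is local or unital.

The mechanism is that the noiseless fit has eigenvalues $\pm1$, while the posterior mean has the same eigenvectors and eigenvalues strictly inside $(-1,1)$. Positivity allows noise to move the diagonal entries only inwards. The proof is in Appendix A.

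### 2.3 Mean curvature locates the optimum

We now allow arbitrary circuits and inputs, including data re-uploading. The target is $f=\phi_0(\theta^\star)$, with no averaging.

Suppose first that $d<m$. For almost every $\theta^\star$, the set $M_0$ is a smooth manifold near $f$. Let $\mathrm{II}$ be its second fundamental form and $H=\mathrm{Tr}\,\mathrm{II}$ its mean curvature vector at $f$. Let $v^\perp(\theta)$ be the component of the drift normal to $M_0$.

A redundant circuit realizes $f$ on a whole fibre $F=\phi_0^{-1}(f)$, and noise acts differently at different points of $F$. Training selects the point whose drift best fits the residual. For a standard Gaussian $\zeta\in\mathcal V$, we therefore define

$$
\hat v=\text{the vector in }\{v^\perp(\theta):\theta\in F\}\text{ that maximizes }\langle\zeta,\cdot\rangle .
$$

It is almost surely unique. If $F$ is a single point, then $\hat v=v^\perp(\theta^\star)$.

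**Theorem 2.** *Let $d<m$. In either setting, for every noise model and almost every $\theta^\star$,*

$$
R(b\tau^2)-R(0)=\tau^4\Big(b^2\,\mathbb E\|\hat v\|^2-b\,\langle H,\mathbb E\hat v\rangle\Big)+o(\tau^4) \tag{4}
$$

*as $\tau\to0$, uniformly for bounded $b\ge0$. If $v^\perp$ vanishes nowhere on $F$, there is a $\beta_0>0$ such that the optimum over $[0,\beta_0]$ satisfies*

$$
\beta^\star=\frac{\sigma^2}{2n}\,\frac{\langle H,\mathbb E\hat v\rangle_+}{\mathbb E\|\hat v\|^2}+o(\tau^2),\qquad
R(0)-R(\beta^\star)=\frac{\sigma^4}{4n^2}\,\frac{\langle H,\mathbb E\hat v\rangle_+^2}{\mathbb E\|\hat v\|^2}+o(\tau^4), \tag{5}
$$

*where $a_+=\max(a,0)$. If also $f\notin M_\beta$ for all $\beta>0$, this optimum is global.*

The proof is in Appendix B. At this order, weak noise helps exactly when it pushes the predictors in the direction in which $M_0$ bends. Three cases illustrate the criterion, with the computations given in Appendix D.

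**The surrogate formula is a special case.** Suppose that $M_0$ lies on a sphere of radius $r$ about the origin and $v=-g\phi_0$. Then (5) gives $\beta^\star\simeq d/(2gn\,\mathrm{SNR})$. This agrees with the weak-noise form of (1), where $s_2\simeq1-2g\beta$. The gain is one quarter of the surrogate prediction.

**The surrogate formula is false in general.** Equation (1) predicts a benefit whenever $\sigma>0$. There is a one-qubit circuit with depolarizing noise and an open set of targets on which $\langle H,\hat v\rangle<0$, so that weak noise is harmful.

**Universal circuits benefit target by target.** For the circuits of Section 2.2, with random inputs drawn from a 2-design, $\langle H,v^\perp(\theta)\rangle=d\,\ell(\theta)$. If $\ell>0$ everywhere, the out-of-sample error has a nonzero optimum for almost every individual target at large $n$.

### 2.4 Interpolating circuits keep their optimum away from zero noise

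The remaining case is $d=m$. It occurs, for example, when the Jacobian on $n$ fixed inputs has rank $n$. The circuit then interpolates small label perturbations, and weak noise does not stop it from doing so. The relevant quantity is the last rate at which the target is reachable,

$$
\beta_c=\max\{\beta:f\in M_\beta\}.
$$

**Theorem 3.** *Let $d=m$. Suppose that the noise is semialgebraic in $\beta$ and that $M_{\beta_{\max}}$ has empty interior. In either setting and for almost every $\theta^\star$, there is a $\beta_1$ with $0<\beta_1<\beta_c<\beta_{\max}$ such that, as $\tau\to0$,*

$$
R(\beta)=(m+o(1))\,\tau^2\ \text{ uniformly on }[0,\beta_1],\qquad R(\beta_c)\le\big(m-\tfrac12+o(1)\big)\,\tau^2 . \tag{6}
$$

*The optimum over the whole sweep satisfies $\beta_1\le\beta^\star\le\beta_c+o(1)$.*

The proof is in Appendix C. The theorem needs no symmetry, isotropy or sign condition. Its hypothesis on $M_{\beta_{\max}}$ holds whenever the strongest noise makes the output independent of $\theta$.

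With random inputs, the optimal rate therefore does not tend to zero as $n\to\infty$, contrary to (1). Only the size of the gain does.

### 2.5 Signal contrast sets the generalization gap

One class of models can be solved at all noise rates. Call the noise *scalar* if $\phi_\beta=\lambda(\beta)\phi_0$. For a traceless observable, global depolarization at $g$ locations gives $\lambda=(1-\beta)^g$. Pauli noise just before a Pauli measurement is also scalar.

**Proposition 4.** *Take fixed inputs and scalar noise with $\lambda>0$. Suppose that $\|f\|=\|\phi_0(\theta)\|=r$ for all $\theta$. Then the risk and the expected generalization gap obey*

$$
R(\beta)=r^2(1-\lambda)^2+\lambda R(0),\qquad \Delta_{\rm gen}(\beta)=\lambda\,\Delta_{\rm gen}(0). \tag{7}
$$

*If $0<R(0)<2r^2$, the optimum is at $\lambda^\star=1-R(0)/(2r^2)$, with gain $R(0)^2/(4r^2)$. For gradient flow stopped at time $t$, (7) holds with the noiseless quantities evaluated at time $\lambda t$.*

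The norm condition on $\phi_0$ holds for every circuit, universal or not, with 2-design input states and a Pauli observable.

Under global depolarization the gap therefore decays as $(1-\beta)^g$, whereas $s_2\ge1/(g+1)$ at all rates. No fitted value of $g$ reconciles the two laws over the whole sweep. This does not contradict the numerical data of [1], which concern other circuits and a different optimizer.

Proposition 4 also shows that (2) is sharp at both ends. For $T_0=O$ and scalar noise, the exact slope is $-\bar\ell R(0)$. Moreover, $R(0)\sim r^2\eta^2/2$ as $\eta\to0$, and $R(0)\to2r^2$ as $\eta\to\infty$.

### 2.6 Noise programming attains the largest gain

By the Cauchy–Schwarz inequality, no noise model gains more than $\tau^4\|H\|^2/4$ in (5). A physical noise attains this bound. Let $G_{ij}(\theta)=\langle\partial_i\phi_0,\partial_j\phi_0\rangle$, and let $G^+$ be its pseudoinverse.

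**Corollary 5.** *In each shot, add to $\theta$ a fresh Gaussian offset with covariance $2\beta G(\theta)^+$. Switch the offset off smoothly away from $F$, near points where the rank of $G$ drops. Then $\hat v=H$. If $H\ne0$, the optimum in (5) is $\beta^\star\simeq\sigma^2/(2n)$, and the gain is $\tau^4\|H\|^2/4+o(\tau^4)$.*

This implements Komaki's shift [12] by correlated over-rotations. The optimal covariance $\sigma^2G(\theta)^+/n$ can be computed from $\sigma$ and the inputs, without the target. If $M_0$ lies on a sphere of radius $r$, then $\|H\|\ge d/r$, so the programmed noise always helps.

## 3. Discussion

The non-monotonic response is a property of the physical noisy model, which answers the question posed in [1]. Its origin is that the reachable set is bounded and curved, and a linearization discards both features. Correlated and time-dependent errors need no separate theory, since they enter only through $\bar\ell$, $\hat v$ and $\beta_c$.

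The results have limits. Theorem 1 is non-asymptotic in the data, but it averages over targets and needs a 2-design, hence $n\ge D^2$. Theorems 2 and 3 cover general circuits but are asymptotic. Their guaranteed gains are small, and their error terms depend on the circuit.

Except in Proposition 4, training means global minimization, and expectation values are exact throughout. Finite shots, the dynamics of practical optimizers, and the size of the gain for a general circuit at moderate $n$ remain open.

## 4. Methods

### 4.1 Circuits and noise

We assume the following.

1. All predictors lie in one finite-dimensional space of bounded functions.
2. The noiseless predictor $\phi_0$ is a trigonometric polynomial in $\theta$.
3. The map $(\beta,\theta)\mapsto\phi_\beta(\theta)$ is continuous, and smooth near $\beta=0$.

These conditions hold for circuits of trainable Pauli rotations, fixed gates and arbitrary data gates, under noise that does not depend on $x$ and varies smoothly with $\beta$. The predictor is then a linear combination of products of matrix entries of the data gates and the input state. The channels may act on many qubits, vary between locations, or share a finite environment.

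In Theorem 3, *semialgebraic* means that $\phi_\beta(\theta)$ is a semialgebraic function of $(\beta,\cos\theta_j,\sin\theta_j)$. All four channels studied in [1] qualify.

### 4.2 Training and evaluation

Ties between global minimizers are broken by any measurable rule. In asymptotic statements, $\beta^\star$ is any rate whose risk is within $o(\tau^4)$ of the infimum.

Let $e(x)$ list an orthonormal basis of $\mathcal V$. Up to a constant, the training loss of $u\in\mathcal V$ is

$$
\langle u-f,(I+K)(u-f)\rangle-2\langle\xi,u-f\rangle, \tag{8}
$$

where $K=\frac1n\sum_ae(x_a)e(x_a)^\top-I$ and $\xi=\frac\sigma n\sum_a\epsilon_ae(x_a)$. We may write $\xi=\tau(I+K)^{1/2}\zeta$, with $\zeta$ standard Gaussian and independent of $K$.

For fixed inputs $K=0$. For random inputs $K$ is an average of bounded, centred, independent matrices. In both settings, $\omega=(K,\xi)$ satisfies $\mathbb E|\omega|^k=O(\tau^k)$ for every $k$. Since all predictors are bounded, the event $|\omega|>\delta$ contributes $o(\tau^4)$ to any risk, for each fixed $\delta>0$.

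### 4.3 Standard results

We use the following facts from real algebraic geometry [18].

- A semialgebraic set has a finite stratification into smooth manifolds. It is null if it has empty interior.
- A smooth semialgebraic map sends the set where its rank is below $d$ to a set of dimension below $d$.
- A semialgebraic function on an open set is $C^1$ outside a set of lower dimension.
- A bounded semialgebraic function of one variable has one-sided limits.

We also use Ehresmann's theorem, that a proper submersion is locally a product, and Rademacher's theorem, that a Lipschitz function is differentiable almost everywhere.

## Appendix A. Proof of Theorem 1

### A.1 Reduction to the posterior mean

Identify each predictor with its observable. The 2-design property gives

$$
\|A\|^2=r^2\,\mathrm{tr}(A_\circ^2)+(\mathrm{tr}A)^2,
$$

where $A_\circ$ is the traceless part of $A$. This norm is unitarily invariant. By (8), training returns a point $\hat A\in M_\beta$ nearest to $Y=T+\tau\zeta$. The statistic $Y$ is sufficient for $T$. With $B=\mathbb E[T\mid Y]$, we therefore have

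$$
R(\beta)=\mathbb E\|B-T\|^2+\mathbb E\|\hat A-B\|^2 .
$$

Work in an eigenbasis of $Y$, with eigenvalues $Y_1>\dots>Y_D$. The posterior has density proportional to $\exp(c\,\mathrm{Tr}\,YT)$ with respect to the prior, where $c=D/\eta^2$. It is invariant under diagonal unitaries. Hence $B=\mathrm{diag}(B_i)$, and $\sum_iB_i=0$.

Let $S=\mathrm{diag}(s_i)$, with $s_i=1$ for $i\le D/2$ and $s_i=-1$ otherwise. Let $\Gamma=Y_{D/2}-Y_{D/2+1}$, and let $\bar Y$ be the midpoint of this gap. Every $S'\in M_0$ is traceless and has $|S'_{ii}|\le1$, so

$$
\|Y-S'\|^2-\|Y-S\|^2=\frac{2r^2}{D}\sum_i|Y_i-\bar Y|\,(1-s_iS'_{ii})\ge\frac\Gamma2\|S'-S\|^2. \tag{A1}
$$

Thus $S$ is the noiseless fit. Put $\kappa=\min_i(1-|B_i|)$. Since $|\hat A_{ii}|\le1$,

$$
\langle S-B,S-\hat A\rangle=\frac{r^2}{D}\sum_i(1-s_iB_i)(1-s_i\hat A_{ii})\ge r^2\kappa\,(1-\mathrm{tr}\,S\hat A).
$$

Expanding $\|S-B\|^2-\|\hat A-B\|^2$ now gives, at every noise rate,

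$$
R(0)-R(\beta)\ge2r^2\,\mathbb E\big[\kappa\,(1-\mathrm{tr}\,S\hat A)\big]-\mathbb E\|S-\hat A\|^2. \tag{A2}
$$

### A.2 Retraining costs less than first order

Let $\hat\theta_\beta$ be the trained parameter and put $S_\beta=A_0(\hat\theta_\beta)$. Uniformly in $\theta$,

$$
\|Y-A_\beta(\theta)\|^2=\|Y-A_0(\theta)\|^2-2\beta\langle Y-A_0(\theta),v(\theta)\rangle+O\big(\beta^2(1+\|Y\|)\big).
$$

Compare $\hat\theta_\beta$ with the best point of the fibre $F_S=A_0^{-1}(S)$, and use (A1):

$$
\frac\Gamma2\|S_\beta-S\|^2\le2\beta\Big[\langle Y-S_\beta,v(\hat\theta_\beta)\rangle-\max_{F_S}\langle Y-S,v\rangle\Big]+O\big(\beta^2(1+\|Y\|)\big).
$$

The right side is at most $C\beta(1+\|Y\|)$. So $S_\beta\to S$, and all limit points of $\hat\theta_\beta$ lie in $F_S$. The bracket then has upper limit at most zero. Hence $\|S_\beta-S\|^2=o(\beta)$ almost surely.

The eigenvalue density of $Y$ is bounded by a Gaussian times $\prod_{i<j}(Y_i-Y_j)^2$. Therefore $(1+\|Y\|)/\Gamma$ is integrable. Since $\hat A=S_\beta+O(\beta)$, dominated convergence gives $\mathbb E\|S-\hat A\|^2=o(\beta)$.

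Next, $\mathrm{tr}\,SS_\beta\le1$ and $S_\beta\to S$ give

$$
1-\mathrm{tr}\,S\hat A\ge-\beta\,\mathrm{tr}[S\,v(\hat\theta_\beta)]-O(\beta^2)\ge\beta\min_{F_S}\ell-o(\beta).
$$

The law of $Y$ is unitarily invariant. So $S$ is Haar distributed and independent of the spectrum of $Y$, which determines $\kappa$. Fatou's lemma, applied to the nonnegative first term of (A2), yields

$$
\liminf_{\beta\downarrow0}\frac{R(0)-R(\beta)}\beta\ge2r^2\,\bar\ell\;\mathbb E\kappa. \tag{A3}
$$

### A.3 The posterior mean stays away from ±1

The prior is invariant under the derivation $T\mapsto[X,T]$ for anti-Hermitian $X$, and by linearity for all $X$. Take the matrix unit $X=E_{ij}$ with $i\ne j$, and apply the derivation to $T_{ij}\exp(c\,\mathrm{Tr}\,YT)$. Integrating gives

$$
B_i-B_j=c\,(Y_i-Y_j)\,\mathbb E\big[|T_{ij}|^2\mid Y\big].
$$

Sum over $j\ne i$, and put $w=Y_1-Y_D$. We have $\sum_jB_j=0$ and $\sum_j|T_{ij}|^2\le1$. By Jensen's inequality,

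$$
D|B_i|\le cw\,(1-B_i^2)\le2cw\,(1-|B_i|).
$$

Hence $\kappa\ge(1+2w/\eta^2)^{-1}$.

Up to a multiple of the identity, $\tau\zeta$ equals $\eta V$, where $V$ is a GUE matrix with entry variance $1/D$. For unit vectors $u,u'$,

$$
\mathbb E(u^\dagger Vu-u'^\dagger Vu')^2\le\frac2D\|u-u'\|^2 .
$$

Sudakov–Fernique comparison with a linear Gaussian process on the unit sphere of $\mathbb R^{2D}$ gives $\mathbb E\lambda_{\max}(V)\le2$. Thus $\mathbb Ew\le2+4\eta$. Jensen's inequality gives $\mathbb E\kappa\ge\eta^2/(\eta^2+8\eta+4)$, and (A3) proves part (a).

For (3), note that $S_j^2=I$. A jump operator $L$ at location $j$ contributes

$$
\mathrm{tr}(L^\dagger L)-\mathrm{tr}(S_jL^\dagger S_jL)=\tfrac12\mathrm{tr}\big([S_j,L]^\dagger[S_j,L]\big),
$$

and Hamiltonian terms contribute zero.

### A.4 Complete collapse is not optimal

Under the hypotheses of (b), the last channel on each qubit contributes at least $1$ to $\ell$. So $\beta=0$ is not a minimizer. The nearest point to $Y$ is almost surely unique, so $R$ is continuous and attains its minimum. It remains to exclude $\beta_{\max}$.

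For amplitude damping, $A_{\beta_{\max}}=I$. Since $\|T\|\le r$ and $r^2\le1/3$,

$$
R(0)\le(r+\|T\|)^2\le1+\|T\|^2=R(\beta_{\max}).
$$

So $\beta_{\max}$ is not a minimizer either.

For the two Pauli channels, $A_{\beta_{\max}}=0$ and $R(\beta_{\max})=\|T\|^2$. Shifting a final angle by $\pi$ flips the sign of the output, so $M_\beta=-M_\beta$. The channels are unital, and invertible below $\beta_{\max}$. Hence $M_\beta$ is traceless and $\varrho_\beta=\max_{M_\beta}\|A\|>0$.

Choose $\beta\uparrow\beta_{\max}$ along a sequence on which $M_\beta/\varrho_\beta$ converges in Hausdorff distance to a set $Q$. Let $h_Q$ be its support function. The point $\hat A/\varrho_\beta$ maximizes $2\langle Y,a\rangle-\varrho_\beta\|a\|^2$ over $M_\beta/\varrho_\beta$. It therefore converges almost surely to $\nabla h_Q(Y)$, and

$$
R(\beta)-R(\beta_{\max})=-2\varrho_\beta\,\psi'(1)+o(\varrho_\beta),\qquad \psi(t)=\mathbb E\,h_Q(tT+\tau\zeta).
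$$

The function $\psi$ is even and convex. It is real analytic, being a Gaussian smoothing. It is unbounded, because $Q=-Q\ne\{0\}$ and the conjugates of $T_0$ span the traceless matrices. If $\psi'(1)$ were zero, $\psi$ would be constant on $[0,1]$ and hence everywhere. So $\psi'(1)>0$, and $\beta_{\max}$ is not a minimizer. ∎

## Appendix B. Proof of Theorem 2

### B.1 Generic targets

The set $M_0$ is compact and semialgebraic, and $d$ is the maximal rank of $\phi_0$. Remove from $M_0$ the closure of its lower-dimensional strata and the image of the points of rank below $d$. The removed set has dimension below $d$. The remainder $M^{\rm reg}$ is a manifold, open in $M_0$, over which $\phi_0$ is a proper submersion.

By analyticity, the rank equals $d$ for almost every $\theta$. A property that holds almost everywhere on $M^{\rm reg}$ therefore holds for almost every $\theta^\star$.

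Fix $f\in M^{\rm reg}$, with tangent space $\mathcal T$ and normal space $\mathcal N$. Subscripts $\mathcal T$ and $\mathcal N$ denote projections. Near $f$, the set $M_0$ is the graph

$$
\gamma(t)=f+t+\tfrac12\mathrm{II}(t,t)+O(|t|^3),\qquad t\in\mathcal T .
$$

Ehresmann's theorem gives coordinates $\theta=(t,z)$, with $z\in F$, in which $\phi_0(t,z)=\gamma(t)$. For $s\in\mathcal T$, put

$$
v_z=v^\perp(0,z),\qquad W_zs=\big(\partial_sv(0,z)\big)_{\mathcal N}-\mathrm{II}\big(s,v(0,z)_{\mathcal T}\big).
$$

Differentiating the normal projection gives, for $\nu\in\mathcal V$,

$$
\partial_s\langle\nu,v^\perp(t,z)\rangle\big|_{t=0}=\langle\nu_{\mathcal N},W_zs\rangle-\langle v_z,\mathrm{II}(s,\nu_{\mathcal T})\rangle. \tag{B1}
$$

The function $h(u,\nu)=\max_{\phi_0(\theta)=u}\langle\nu,v^\perp(\theta)\rangle$ is locally Lipschitz on $M^{\rm reg}\times\mathcal V$. By the theorems of Rademacher and Fubini, almost every $f$ has the property that $h$ is differentiable at $(f,\nu)$ for almost every $\nu$. Fix such an $f$.

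At a point of differentiability, every maximizer $z$ gives a smooth function touching $h$ from below. All these functions have the same gradient there. The $\nu$-gradient shows that $v_z$ takes a common value $\hat v$. Then (B1) shows that $W_z^\top\nu_{\mathcal N}$ takes a common value $\hat w$. The maximizers depend only on $\nu_{\mathcal N}$, and so do $\hat v$ and $\hat w$.

### B.2 Expansion at a fixed point of the fibre

Let $\beta$ and $|\omega|$ be small. Comparing with $\theta^\star$ in (8) shows that every global minimizer satisfies $\|\phi_\beta(\hat\theta)-f\|\le C(\beta+|\omega|)$. It therefore lies in the coordinate neighbourhood.

For fixed $z$, the Hessian of the loss in $t$ is close to $2I$. The implicit function theorem gives a unique local minimizer $t_z(\beta,\omega)$, smooth in all its arguments. Write $u_z=\phi_\beta(t_z,z)$, and let $L_z$ be its loss. Training selects a $\hat z$ that minimizes $L_z$. All remainders below are uniform over the compact set $F$.

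At $\beta=0$, the fit $u=\gamma(t)$ does not depend on $z$, and

$$
t=\xi_{\mathcal T}+O(|\omega|^2),\qquad (I+K)(u-f)-\xi=-\xi_{\mathcal N}+O(|\omega|^2). \tag{B2}
$$

Stationarity reads

$$
\langle(I+K)(u_z-f)-\xi,\ \partial_s\phi_\beta(t_z,z)\rangle=0\qquad\text{for all }s\in\mathcal T.
$$

Differentiate in $\beta$ at $\beta=0$, and denote this derivative by a dot. At $\omega=0$ we find $\dot t_z=-v(0,z)_{\mathcal T}$ and $\dot u_z=v_z$. To first order in $\omega$, we use (B2) and $\partial_s\gamma(t)=s+\mathrm{II}(s,\xi_{\mathcal T})+O(|\omega|^2)$. For unit $s$, this gives

$$
\langle\dot u_z,s\rangle=-\langle Kv_z,s\rangle-\langle v_z,\mathrm{II}(s,\xi_{\mathcal T})\rangle+\langle\xi_{\mathcal N},W_zs\rangle+O(|\omega|^2).
$$

We also have

$$
2\langle u-f,\dot u_z\rangle=2\langle\xi_{\mathcal T},\dot u_z\rangle+\langle v_z,\mathrm{II}(\xi_{\mathcal T},\xi_{\mathcal T})\rangle+O(|\omega|^3).
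$$

At $(\beta,\omega)=(0,0)$, the second $\beta$-derivative of $\|u_z-f\|^2$ is $2\|v_z\|^2$. Taylor's theorem now yields

$$
\begin{aligned}
\|u_z-f\|^2-\|u-f\|^2={}&\beta^2\|v_z\|^2-\beta\langle v_z,\mathrm{II}(\xi_{\mathcal T},\xi_{\mathcal T})\rangle+2\beta\langle W_z^\top\xi_{\mathcal N}-Kv_z,\ \xi_{\mathcal T}\rangle\\
&+O\big(\beta|\omega|^3+\beta^2|\omega|+\beta^3\big).
\end{aligned} \tag{B3}
$$

By stationarity and (B2), the loss satisfies

$$
L_z(\beta,\omega)-L_z(0,\omega)=-2\beta\langle\xi_{\mathcal N},v_z\rangle+O(\beta|\omega|^2+\beta^2), \tag{B4}
$$

where $L_z(0,\omega)$ does not depend on $z$.

### B.3 The limit

Let $\beta=b\tau^2$ along any sequence with $\tau\to0$ and $b>0$ bounded. We have $\xi/\tau=\zeta+o_P(1)$. Dividing (B4) by $\beta\tau$ shows that $\hat z$ maximizes $\langle\zeta_{\mathcal N},v_z\rangle$ up to $o_P(1)$.

By compactness of $F$ and Section B.1,

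$$
v_{\hat z}=\hat v+o_P(1),\qquad W_{\hat z}^\top\zeta_{\mathcal N}=\hat w+o_P(1),
$$

where $\hat v$ and $\hat w$ are evaluated at $\nu=\zeta$. Thus (B3), taken at $z=\hat z$ and divided by $\tau^4$, equals

$$
b^2\|\hat v\|^2-b\langle\hat v,\mathrm{II}(\zeta_{\mathcal T},\zeta_{\mathcal T})\rangle+2b\langle\hat w-\tau^{-1}K\hat v,\ \zeta_{\mathcal T}\rangle+o_P(1).
$$

On the event $|\omega|\le\delta$, every term is bounded by a polynomial in $|\zeta|$ and $|\omega|/\tau$. The moment bounds of Section 4.2 allow us to take expectations and to discard the complementary event.

The vector $\zeta_{\mathcal T}$ is standard Gaussian and independent of $(\zeta_{\mathcal N},K)$. So the third term has mean zero, and $\mathbb E\,\mathrm{II}(\zeta_{\mathcal T},\zeta_{\mathcal T})=H$. This proves (4).

Now suppose that $\min_F\|v_z\|>0$. For small $\beta_0$ and $\delta$, the right side of (B3) is at least $c\beta^2-C\beta|\omega|^2$ with $c>0$. Hence, uniformly on $[0,\beta_0]$,

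$$
R(\beta)-R(0)\ge\tfrac c2\beta^2-C'\beta\tau^2-o(\tau^4).
$$

This forces $\beta^\star=O(\tau^2)$. Minimizing the parabola in (4) gives (5).

Finally, suppose that $f\notin M_\beta$ for all $\beta>0$. By compactness, $R(\beta)\ge\mathrm{dist}(f,M_\beta)^2$ is bounded away from zero on $[\beta_0,\beta_{\max}]$. So the optimum is global. ∎

## Appendix C. Proof of Theorem 3

### C.1 Weak noise

For almost every $\theta^\star$, the Jacobian has rank $m$. By the implicit function theorem, a fixed ball around $f$ lies in $M_\beta$ for all $\beta$ in some interval $[0,\beta_1]$ with $\beta_1>0$.

For small $\omega$, the fit is then the unconstrained minimizer $f+(I+K)^{-1}\xi$ of (8). This proves the first statement in (6).

### C.2 The exit rate has nonzero gradient

Regard $\beta_c$ as a function of the target on the interior of $M_0$. It is semialgebraic, so it is $C^1$ near almost every point. The set $M_{\beta_{\max}}$ is null, so $\beta_c<\beta_{\max}$ almost everywhere.

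Suppose that $\nabla\beta_c$ vanished on a set of positive measure. Being semialgebraic, this set would contain an open ball $\Omega$ on which $\beta_c$ equals a constant $\bar\beta$. Then $\Omega\subset M_{\bar\beta}$, so $\bar\beta<\beta_{\max}$.

Choose $\theta$ with $\phi_{\bar\beta}(\theta)\in\Omega$. By continuity, $\phi_\beta(\theta)\in\Omega$ for some $\beta>\bar\beta$. The exit rate at that point is at least $\beta$, a contradiction. Thus $\nabla\beta_c(f)\ne0$ for almost every target.

### C.3 The risk at the exit rate

Put $M=M_{\beta_c(f)}$, which contains $f$. For each $a\in\mathcal V$, the function $\tau\mapsto\mathrm{dist}\big(a,(M-f)/\tau\big)$ is bounded and semialgebraic. It therefore converges as $\tau\downarrow0$. So the sets $(M-f)/\tau$ converge locally to a closed set $\mathcal C$. This set is a cone, because rescaling $\tau$ does not change the limit.

Every $u\in M$ satisfies $\beta_c(u)\ge\beta_c(f)$. Hence $\mathcal C$ lies in the half-space $\langle\nabla\beta_c(f),\cdot\rangle\ge0$.

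Let $\hat u$ be the fit at this rate. For small $\omega$, comparison with $f$ in (8) gives $\|\hat u-f\|\le C\|\xi\|$. As $\tau\to0$, every limit point of $(\hat u-f)/\tau$ is a nearest point of $\mathcal C$ to $\zeta$.

A nearest point $a$ in a cone satisfies $\langle\zeta-a,a\rangle=0$, even if the cone is not convex. So $\|a\|^2=\|\zeta\|^2-\mathrm{dist}(\zeta,\mathcal C)^2$. Uniform integrability gives

$$
\frac{R(\beta_c)}{\tau^2}\to m-\mathbb E\,\mathrm{dist}(\zeta,\mathcal C)^2\le m-\tfrac12,
$$

since the mean squared distance from $\zeta$ to a half-space through the origin is $1/2$. This proves (6), and shows that $\beta_c>\beta_1$.

For each $\varepsilon>0$, compactness bounds $\mathrm{dist}(f,M_\beta)$ away from zero on $[\beta_c+\varepsilon,\beta_{\max}]$. For small $\tau$, the optimum therefore lies between $\beta_1$ and $\beta_c+\varepsilon$. ∎

## Appendix D. Solvable cases and noise programming

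### D.1 Proof of Proposition 4

In the empirical norm, the loss is $\|y\|^2+\lambda^2r^2-2\lambda\langle y,\phi_0(\theta)\rangle$. Its minimizers do not depend on $\lambda$, and its gradient flow is the noiseless flow with time multiplied by $\lambda$. The noisy fit is thus $\lambda u$, where $u$ is the corresponding noiseless fit.

Since $\|u\|=\|f\|=r$,

$$
\|\lambda u-f\|^2=r^2(1-\lambda)^2+\lambda\|u-f\|^2 .
$$

The expected gap is $2\sigma\,\mathbb E\langle\epsilon,\lambda u\rangle$, which is linear in $\lambda$. Minimizing the quadratic in $\lambda$ gives the optimum. ∎

### D.2 The three cases of Section 2.3

If $\|\gamma(t)\|=r$, differentiating twice shows that $f\in\mathcal N$ and $\langle H,f\rangle=-d$. In particular, $\|H\|\ge d/r$.

For $v=-g\phi_0$, we get $\langle H,\hat v\rangle=gd$ and $\|\hat v\|^2=g^2r^2$. Then (5) gives the stated rate and the gain $(\sigma^2d/n)^2/(4r^2)$. The surrogate testing error in [1] has leading gain $(\sigma^2d/n)^2/r^2$.

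For the harmful example, apply a trainable $Z$ rotation and a fixed $Y$ rotation by $\pi/6$, and measure $Z$. With a suitable convention for the angle,

$$
A_0(\theta)=\tfrac{\sqrt3}2Z+\tfrac12(\cos\theta\,X+\sin\theta\,Y).
$$

Take two equally likely inputs with Bloch vectors $(1,0,1)/\sqrt2$ and $(0,1,0)$. Then

$$
\phi_0(\theta)=\Big(\frac{\sqrt3+\cos\theta}{2\sqrt2},\ \frac{\sin\theta}2\Big),
$$

which is an ellipse that does not enclose the origin. Depolarizing noise after both gates gives $v=-\frac83\phi_0$.

At $\theta^\star=\pi$, both $f$ and $H$ are positive multiples of $(1,0)$. So $\langle H,\hat v\rangle<0$ there, and by continuity nearby.

For a universal circuit with 2-design inputs, $H$ is traceless and commutes with every unitary that fixes the target observable $S$. It is therefore a multiple of $S$, and $\langle H,S\rangle=-d$ gives $H=-dS/r^2$. Since $\langle S,v\rangle=-r^2\ell$, we obtain $\langle H,v^\perp\rangle=d\,\ell$.

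### D.3 Proof of Corollary 5

The pseudoinverse $G^+$ is smooth where the rank is $d$. Averaging over the offset multiplies the Fourier mode $e^{ik\cdot\theta}$ of $\phi_0$ by $\exp(-\beta k^\top G^+k)$. So the assumptions of Section 4.1 hold, and near $F$,

$$
v=\sum_{i,j}G^+_{ij}\,\partial_i\partial_j\phi_0 .
$$

The normal part of $\partial_i\partial_j\phi_0$ is $\mathrm{II}(\partial_i\phi_0,\partial_j\phi_0)$. If $J$ is the Jacobian, then $JG^+J^\top$ is the projection onto $\mathcal T$. Hence $v^\perp=H$ on the whole fibre.

The same holds over nearby points of $M_0$. The function $h$ of Section B.1 is therefore smooth near $f$, and (5) applies with $\hat v=H$. ∎
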